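\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Pd}{P_{\mathrm{data}}}

\title{Storage Capacity of Boltzmann Machines as Associative Memory:\\ A Sharp Comparison between Classical and Quantum Samplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an Associative Adversarial Network (AAN), a Boltzmann machine (BM) memorizes features of the data and supplies the input of the generator. Urushibata, Ohzeki, and Tanaka compared classical and quantum Monte Carlo (QMC) sampling of this memory, saw no difference, and concluded that a transverse field has no effect in equilibrium. We determine exactly when this conclusion holds for the storage capacity. A complete or bipartite BM with $N$ units, inverse temperature $\beta$, transverse field $\Gamma$, and arbitrary real couplings stores
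\[
\Theta\bigl(N^2\min\{N,\ \log(N(1+\beta\Gamma))\}\bigr)
\]
bits of data. The quantum and classical capacities therefore have the same order if and only if $\beta\Gamma$ is polynomially bounded. Beyond that range there is an equilibrium quantum effect, which raises the capacity from $\Theta(N^2\log N)$ to $\Theta(N^3)$. In particular, some $N$-qubit memories cannot be approximated by classical BMs with fewer than order $N^{3/2}/\sqrt{\log N}$ units. This separation is unconditional. We also show that QMC with a fixed Trotter number cannot display the effect at any $\beta$ and $\Gamma$. The upper bound uses an estimate of the Trotter error that is independent of the couplings.
\end{abstract}

\section{Introduction}
Deep generative models transform samples of a latent distribution into images or other data, and their performance depends on that distribution. The Generative Adversarial Network (GAN)~\cite{gan} uses fixed noise. Arici and Celikyilmaz~\cite{aan} replaced the noise by an associative memory, namely a Boltzmann machine (BM) fitted to the features that the discriminator extracts from the data. The resulting model is the Associative Adversarial Network (AAN).

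Several groups have examined quantum versions of this memory. Wilson et al.~\cite{wilson} sampled it with a quantum annealer, and Anschuetz and Zanoci~\cite{az} simulated a quantum BM and reported a modest gain. Urushibata, Ohzeki, and Tanaka~\cite{uot} isolated the role of the equilibrium state. They trained complete, bipartite, and Chimera memories on MNIST, once with classical Monte Carlo and once with quantum Monte Carlo (QMC). The losses and image scores showed no relevant difference, and they concluded that equilibrium quantum fluctuations bring no advantage. Such an experiment cannot tell whether the effect is absent or only outside the tested range.

The existing theory does not decide this either. Numerical work suggests that noncommuting terms can improve small BMs~\cite{amin,tuysuz}. Demidik et al.~\cite{demidik} argued that quantum hidden units in a restricted BM save a factor of three in the number of hidden units. Bacarreza et al.~\cite{baca} proved a separation for GANs, assuming that the latent distribution is hard to sample classically. Vuong~\cite{vuong} located a computational threshold for the transverse-field Ising model, which concerns the cost of simulation and not what the model can represent. Storage capacities have been studied for other quantum networks, in which memories are stationary states of a dynamics~\cite{lew,bod}. We know of no earlier determination of the capacity of a transverse-field BM with hidden units.

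In this study we determine that capacity up to constant factors, simultaneously for all temperatures and transverse fields. With $\gamma=\beta\Gamma$, each coupling of an $N$-unit memory holds
\begin{equation}\label{eq:Lambda}
\Lambda=\min\{N,\ \log_2(N(1+\gamma))\}
\end{equation}
bits, up to a constant factor. This proves the conclusion of Ref.~\cite{uot}, at the level of capacity, whenever $\gamma$ is polynomial in $N$, and it disproves that conclusion for larger $\gamma$. The two extremes resemble the situation for feedforward networks, where a weight holds logarithmically many bits with threshold units~\cite{maass} and many more when bits can be extracted from analog values~\cite{bmm}. Here the extraction is performed by a single qubit in equilibrium.

Section 2 recalls the models. Section 3 gives the setting, the results, and their proofs. Section 4 discusses their scope and the remaining questions. All results are analytical.

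\section{Preliminaries}
\subsection{Associative Adversarial Network}
In an AAN, the memory outputs a binary vector, the generator maps it to an image, and the discriminator tries to distinguish generated images from data. By a \emph{generator} we mean any deterministic or stochastic map applied to the output of the memory.

We compare distributions by the total variation distance $\TV(p,q)=\max_{\mathcal X}|p(\mathcal X)-q(\mathcal X)|$. A generator cannot increase this distance. Given an equal mixture of real and generated samples, the best discriminator is correct with probability $(1+\TV)/2$.

\subsection{Boltzmann machine}
Let $(\Omega,E)$ be a graph with $N$ vertices. The Hamiltonian of the quantum BM is
\[
\hat H=-\sum_{i\in\Omega}h_i\hat\sigma_i^z-\sum_{(i,j)\in E}J_{ij}\hat\sigma_i^z\hat\sigma_j^z-\sum_{i\in\Omega}\Gamma_i\hat\sigma_i^x .
\]
We write $-\beta\hat H=A+B$, where $B=\sum_i\gamma_i\hat\sigma_i^x$ and $\gamma_i=\beta\Gamma_i\ge0$. We label the basis states by $z\in\{0,1\}^N$. The diagonal part $A$ is then an arbitrary real quadratic function of $z$ whose cross terms lie on $E$. The memory outputs $z$ with probability
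\begin{equation}\label{eq:p}
p(z)=\frac{\langle z|e^{A+B}|z\rangle}{Z(A)},\qquad Z(A)=\tr e^{A+B}.
\end{equation}
The classical BM is the case $B=0$. The model has $d=|E|+2N$ parameters. No bound is placed on the biases or couplings of either the classical or the quantum machine.

\subsection{Quantum Monte Carlo simulation}
QMC with Trotter number $M$ replaces $Z(A)$ by $Z_M(A)=\tr(e^{A/M}e^{B/M})^M$~\cite{suzuki}. It samples $M$ layers $z^1,\dots,z^M\in\{0,1\}^N$, with $z^{M+1}=z^1$, from
\begin{equation}\label{eq:pi}
\pi(z^1,\dots,z^M)\propto\exp\Bigl(\frac1M\sum_{m=1}^MA(z^m)\Bigr)\prod_{i\in\Omega}\Bigl(\tanh\frac{\gamma_i}{M}\Bigr)^{\kappa_i}.
\end{equation}
Here $\kappa_i$ counts the layers with $z_i^m\ne z_i^{m+1}$, and $0^0=1$. The sum of these weights is $Z_M(A)$, up to a factor independent of $A$. The distribution $\pi$ is a classical BM with at most $NM$ units (the copies of a unit with $\gamma_i=0$ merge). All layers have the same marginal, which we denote by $p_M$.

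\section{Analysis}
\subsection{Settings}
A \emph{data set} is a list of $K$ patterns in $\{0,1\}^n$, with repetitions allowed. Its empirical distribution is $\Pd$. In an AAN, the patterns are the binary features to which the memory is fitted. We designate $n$ of the $N$ units as visible. A memory \emph{stores} the data set if its visible marginal is within distance $\varepsilon$ of $\Pd$.

The \emph{capacity} $K_\varepsilon(N,n,\gamma)$ is the largest $K$ such that every data set with at most $K$ patterns is stored by some memory with the uniform field $\gamma_i=\gamma$. We consider the three topologies of Ref.~\cite{uot}. The bipartite graph is the complete bipartite graph with sides as equal as possible, and its visible units lie on the left side.

\subsection{Results}
\begin{theorem}\label{th:main}
Fix $\varepsilon\in(0,1/2)$ and $\delta\in(0,1)$. There are constants $c,C,N_0>0$, depending only on $\varepsilon$ and $\delta$, such that the following hold for all $N\ge N_0$ and $\gamma\ge0$, with $\Lambda$ as in Eq.~\eqref{eq:Lambda}.
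\begin{enumerate}
\item[(i)] If $n\le N^{1-\delta}$ and $Kn\le cN^2\Lambda$, then every data set is stored by a bipartite memory with the uniform field $\gamma$.
\item[(ii)] Fix any graph and any family of at most $2^b$ generators with outputs in $\{0,1\}^n$. Suppose that $Kn\ge C(d\Lambda+b)$ and $K\le\varepsilon2^{n/2}/3$. Then all but a fraction $2^{-\varepsilon Kn/24}$ of the data sets are at distance at least $1-\varepsilon$ from the output of every memory with $\max_i\gamma_i\le\gamma$ followed by any generator in the family.
\item[(iii)] For the QMC distribution \eqref{eq:pi} with arbitrary fields, statement (ii) holds with $\Lambda$ replaced by $\log_2(NM)$.
\end{enumerate}
In particular, for the complete and bipartite graphs and $8\log_2N\le n\le N^{1-\delta}$,
\begin{equation}\label{eq:law}
K_\varepsilon(N,n,\gamma)=\Theta\bigl(N^2\Lambda/n\bigr).
\end{equation}
\end{theorem}

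To deduce Eq.~\eqref{eq:law}, apply (ii) with the projection onto the visible units as the only generator and with $K=\lceil Cd\Lambda/n\rceil$. The condition on $K$ holds because $K=O(N^3)$ and $2^{n/2}\ge N^4$.

The quantum capacity thus exceeds the classical one by the factor $\Theta(\Lambda/\log N)$. This factor is bounded if and only if $\gamma\le N^{O(1)}$. By (iii), QMC with a fixed Trotter number, such as $M=32$ in Ref.~\cite{uot}, stays at the classical order $N^2\log N$ for every $\beta$ and $\Gamma$.

The Chimera graph has degree at most six, so $d\le5N$. By (ii), its capacity is $O(N^2)$ bits even for an unlimited field, which is less than that of the classical bipartite memory.

For large fields we obtain the following separation.

\begin{corollary}\label{cor:sep}
Let $\gamma\ge2^N$, $8\log_2N\le n\le N^{1-\delta}$, and $K=\lfloor cN^3/n\rfloor$. Every data set of size $K$ is stored by $N$ qubits. There is a constant $c'>0$ such that almost all of these data sets are at distance at least $1-\varepsilon$ from every classical BM with at most $c'N^{3/2}/\sqrt{\log N}$ units. This remains true if the classical BM is followed by a generator specified by $c'N^3$ bits.
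\end{corollary}
\begin{proof}
Use (i) with $\Lambda=N$. Then use (ii) with $\gamma=0$ and $N'=\lfloor c'N^{3/2}/\sqrt{\log N}\rfloor$ units. For small $c'$, the quantity $N'^2\log N'+c'N^3$ is an arbitrarily small multiple of $Kn$.
\end{proof}

The second theorem compares individual memories. The usual Trotter numbers grow with the strength of the couplings (see, for example, Ref.~\cite{vuong}). The following estimate does not.

\begin{theorem}\label{th:trotter}
If $\max_i\gamma_i\le\gamma$, then for every real diagonal $A$ and every $M\ge1$,
\[
\TV(p,p_M)\le\frac{N\gamma}{\sqrt{2M}} .
\]
\end{theorem}

Hence, for any $\eta\in(0,1/2]$, the memory of any quantum AAN can be replaced by a classical BM with $O(N+N^3\gamma^2/\eta^2)$ units while the image distribution changes by at most $\eta$. The generator is unchanged and reads one layer.

The scores used in Ref.~\cite{uot} are then also close. The logarithm of the inception score is the entropy of the mean label distribution minus the mean label entropy. With $n_c$ classes, it changes by $O(\eta\log(n_c/\eta))$ by the continuity of entropy. The square root of the Fr\'echet inception distance is the 2-Wasserstein distance between two fitted Gaussians. If the features range over a set of diameter $\Delta$, it changes by at most $\Delta\sqrt\eta$. This follows from the triangle inequality and Gelbrich's theorem that fitting Gaussians does not increase the 2-Wasserstein distance~\cite{gelbrich}.

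\subsection{Trotter error}
We use Hoeffding's lemma: a random variable $X$ with values in an interval of length $\ell$ satisfies $\log\mathbb Ee^X\le\mathbb EX+\ell^2/8$. Let $\lambda_k$ denote the $k$th largest eigenvalue. The next inequality is a form of the reverse Golden--Thompson inequality of Bourin and Seo~\cite{bs}. We include a short proof.

\begin{lemma}\label{lem:eig}
For Hermitian matrices $a$ and $b$ and all $k$,
\[
\bigl|\log\lambda_k(e^{a/2}e^be^{a/2})-\lambda_k(a+b)\bigr|\le\|b\|^2/2 .
\]
\end{lemma}
\begin{proof}
Put $\mu=\lambda_k(e^{a/2}e^be^{a/2})$. There is a $k$-dimensional subspace on which $\langle u,e^{a/2}e^be^{a/2}u\rangle\ge\mu\langle u,u\rangle$. On its image under $e^{a/2}$, every unit vector $v$ satisfies $\langle v,e^bv\rangle\ge\mu\langle v,e^{-a}v\rangle$. Apply Hoeffding's lemma to the spectral measure of $b$ and Jensen's inequality to that of $a$. This gives
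\[
\langle v,bv\rangle+\|b\|^2/2\ \ge\ \log\langle v,e^bv\rangle\ \ge\ \log\mu-\langle v,av\rangle .
\]
By the min--max principle, $\lambda_k(a+b)\ge\log\mu-\|b\|^2/2$. Replacing $(a,b)$ by $(-a,-b)$ inverts the matrix product and reverses the order of both spectra, which gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trotter}]
For $B=0$ we have $p=p_M$, so assume $B\ne0$ and put $\zeta=\|B\|^2/(2M)$. Lemma~\ref{lem:eig} with $a=A/M$ and $b=B/M$ gives
\begin{equation}\label{eq:Z}
|\log Z_M(A)-\log Z(A)|\le\zeta\qquad\text{for every diagonal }A .
\end{equation}
Let $\Pi$ be the indicator of a set $\mathcal X$ of configurations, and let $\tau>0$. The convex function $\log Z(A+\tau\Pi)$ has slope $p(\mathcal X)$ at $\tau=0$. Also, $Z_M(A+\tau\Pi)/Z_M(A)=\mathbb E_\pi e^{\tau X}$, where $X\in[0,1]$ is the fraction of layers in $\mathcal X$ and has mean $p_M(\mathcal X)$. Equation~\eqref{eq:Z} and Hoeffding's lemma yield
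\[
\tau p(\mathcal X)\le\log\frac{Z(A+\tau\Pi)}{Z(A)}
\le\log\frac{Z_M(A+\tau\Pi)}{Z_M(A)}+2\zeta
\le\tau p_M(\mathcal X)+\frac{\tau^2}8+2\zeta .
\]
Taking $\tau=4\sqrt\zeta$ gives $p(\mathcal X)-p_M(\mathcal X)\le\sqrt\zeta$. Finally, $\|B\|\le N\gamma$.
\end{proof}

\subsection{Upper bound on the capacity}
An \emph{$\eta$-cover} of a family of distributions is a set of distributions that comes within distance $\eta$ of every member. Throughout this subsection, $N\ge2$ and $0<\eta<1/3$. The parameters are unbounded, so discretizing them does not give a finite cover. We use two other arguments. The first is the method of types~\cite{csiszar}.

\begin{lemma}\label{lem:types}
For a fixed graph and Trotter number, the family \eqref{eq:pi}, over all $A$ and all fields, has an $\eta$-cover of logarithmic size $O(d\log(NM/\eta))$.
\end{lemma}
\begin{proof}
The weight \eqref{eq:pi} depends on the configuration only through the $d$ counts $\sum_mz_i^m$, $\sum_mz_i^mz_j^m$, and $\kappa_i$. Each lies in $\{0,\dots,M\}$. Partition the $S$-tuples of configurations into classes according to the totals of these counts. There are at most $(SM+1)^d$ classes. For a class $\mathcal T$, let $U_{\mathcal T}$ be the uniform distribution on it, and let $q_{\mathcal T}$ be the marginal of one component. These distributions do not depend on the parameters.

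Given $\pi$, choose the most probable class $\mathcal T$ under $\pi^{\otimes S}$. The product measure is constant on $\mathcal T$, and $U_{\mathcal T}$ is invariant under permutations of the components. Subadditivity of entropy gives
\[
S\,\KL(q_{\mathcal T}\|\pi)\le\KL(U_{\mathcal T}\|\pi^{\otimes S})=-\log\pi^{\otimes S}(\mathcal T)\le d\log(SM+1).
\]
Take $S=\lceil d^2M/\eta^4\rceil$. Since $\log(SM+1)\le M+\sqrt S$, we obtain $\KL(q_{\mathcal T}\|\pi)\le2\eta^2$. Pinsker's inequality gives $\TV(q_{\mathcal T},\pi)\le\eta$. The distributions $q_{\mathcal T}$ therefore form the required cover.
\end{proof}

The second argument does not depend on the form of the Hamiltonian. It uses Warren's theorem~\cite{warren} in the following form~\cite{gj}. A list of $\ell$ real polynomials of degree at most $\Delta$ in $d'\le\ell$ variables realizes at most $(8e\Delta\ell/d')^{d'}$ sign vectors in $\{-,0,+\}^\ell$.

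\begin{lemma}\label{lem:warren}
Fix Hermitian operators $O_1,\dots,O_d$ on $N$ qubits, with $d<4^N$. The diagonals of the states $e^H/\tr e^H$, with $H=\sum_j\theta_jO_j$ and $\theta\in\mathbb R^d$, have an $\eta$-cover of logarithmic size $O(d(N+\log(1/\eta)))$.
\end{lemma}
\begin{proof}
Let $k\ge2$ be an integer, $u\ge0$, and $y=(1+u/k)^{-k}$. The inequalities $v-v^2/2\le\log(1+v)\le v$ and $(1+u/k)^k\ge u^2/4$ imply
\[
0\le y-e^{-u}\le y\,\frac{u^2}{2k}\le\frac2k .
\]
Take $k=\lceil2^{N+2}/\eta\rceil$, $\mu=\lambda_1(H)$, and $W=1+(\mu-H)/k$. Then $W^{-k}-e^{H-\mu}$ is positive semidefinite with trace at most $\eta/2$, while $\tr e^{H-\mu}\ge1$. The diagonal of the Gibbs state is therefore within distance $\eta/2$ of
\[
q(z)=\frac{\langle z|W^{-k}|z\rangle}{\tr W^{-k}}=\frac{\langle z|(\operatorname{adj}W)^k|z\rangle}{\tr(\operatorname{adj}W)^k}.
\]
Regard $\mu$ as an additional free variable. The numerator $f_z$ and denominator $f$ of the last expression are real polynomials in $(\theta,\mu)$ of degree at most $k2^N$. At the points with $\mu=\lambda_1(H)$ we have $f>0$.

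Put $I=\lceil2^N/\eta\rceil$. At these points, the signs of the $2^N(I+1)$ polynomials $f_z-(j/I)f$, $0\le j\le I$, determine each $q(z)$ to within $1/I$. They thus determine $q$ to within distance $\eta/2$. Keep one $q$ for each sign vector that occurs at such a point. By Warren's theorem, there are $2^{O(d(N+\log(1/\eta)))}$ of them.
\end{proof}

Apply Theorem~\ref{th:trotter} with $M=1+\lfloor2(N\gamma/\eta)^2\rfloor$, followed by Lemma~\ref{lem:types} with radius $\eta/2$. Taking the better of the resulting bound and Lemma~\ref{lem:warren}, we find that the memories with fields at most $\gamma$ have an $\eta$-cover $\mathcal C$ with
\begin{equation}\label{eq:cover}
\log_2|\mathcal C|=O\bigl(d(\Lambda+\log(1/\eta))\bigr).
\end{equation}

\begin{lemma}\label{lem:random}
Let $\mathcal C$ be a set of distributions on $\{0,1\}^n$. Suppose that $n\ge4/\eta$, $K\le\eta2^{n/2}$, and $\log_2|\mathcal C|\le\eta Kn/8$. Draw $K$ patterns independently and uniformly. With probability at least $1-2^{-\eta Kn/8}$, we have $\TV(\Pd,q)\ge1-2\eta$ for all $q\in\mathcal C$.
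\end{lemma}
\begin{proof}
Fix $q$, and call $x$ heavy if $q(x)\ge\eta/K$. There are at most $K/\eta\le2^{n/2}$ heavy strings. The probability that at least $\eta K$ patterns are heavy is at most $2^K2^{-\eta Kn/2}\le2^{-\eta Kn/4}$. Otherwise, the patterns that are not heavy have mass at least $1-\eta$ under $\Pd$ and at most $\eta$ under $q$. A union bound over $\mathcal C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii) and (iii)]
Take $\eta=\varepsilon/3$. Apply every generator to every element of the cover in Eq.~\eqref{eq:cover}. This gives an $\eta$-cover of all output distributions, with logarithmic size $O_\varepsilon(d\Lambda)+b$. For large $C$, this is at most $\eta Kn/8$. The hypotheses also give $n2^{n/2}\ge N$, so $n\ge4/\eta$ for large $N$. Lemma~\ref{lem:random} and the triangle inequality give distance at least $1-3\eta$. For (iii), use the cover of Lemma~\ref{lem:types} instead.
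\end{proof}

Lemma~\ref{lem:warren} applies to every two-body Hamiltonian. Nonstoquastic couplers therefore cannot raise the capacity above the order $N^3$ that the transverse field already attains.

\subsection{Storing a data set}
We now prove Theorem~\ref{th:main}(i). The memory chooses an address at random and reads the corresponding entry of a table held in its couplings. We first build the addressing circuit and then give two ways of reading.

\subsubsection{Frozen circuits}
Large penalties restrict the Hamiltonian to a subspace, as in the gadgets of Ref.~\cite{bh}.

\begin{lemma}\label{lem:zeno}
Let $H$ be Hermitian, let $Q$ be positive semidefinite, and let $P\neq0$ project onto the kernel of $Q$. Then $e^{H-UQ}\to Pe^{PHP}P$ as $U\to\infty$.
\end{lemma}
\begin{proof}
Fix $y>\|H\|$ and write $y-H+UQ$ in blocks with respect to $P$ and $1-P$. Only the second diagonal block depends on $U$, and its inverse tends to zero. The block inversion formula gives $(y-H+UQ)^{-1}\to P(y-PHP)^{-1}P$. Apply to both sides the function $x\mapsto e^{y-1/x}$, which is continuous on $[0,\infty)$ when given the value $0$ at $x=0$.
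\end{proof}

Consider a Boolean circuit with AND and NOT gates and an acceptance wire. We use the standard gate penalties~\cite{biamonte}
\[
uv-2uo-2vo+3o\quad\text{for }o=u\wedge v,\qquad (u+o-1)^2\quad\text{for }o=\neg u .
\]
Each is nonnegative and vanishes exactly when the gate is correct. Add the penalty $1-o$ for the acceptance wire $o$.

Represent each wire $u$ by a left unit $u$ and a right unit $u'$. In all quadratic expressions, implement the product of distinct wires $u,v$ as $uv'$, so that the couplings are bipartite. Finally, add $\sum_u(u-u')^2$ with a coefficient large enough to make the total penalty positive whenever two copies differ.

The resulting function $Q$ is nonnegative and has exactly one zero for each accepted input. Flipping a single wire unit leaves the zero set, so $P\hat\sigma^xP=0$ for each such unit. Thus, after adding $-UQ$ to $A$ and letting $U\to\infty$, the wires behave classically at any value of $\gamma$. Any units that we do not need are left uncoupled.

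\subsubsection{Layout of the table}
The table has $R$ rows and a set $\mathcal J$ of columns, labelled by binary strings of length $\lceil\log_2m\rceil$, with $m/2\le|\mathcal J|\le m$. For a word length $L\ge1$, put
\[
g=\lceil n/L\rceil,\qquad t=\lfloor gL/n\rfloor\ge gL/(2n).
\]
Cell $(i,j)$ contains $g$ integers $Y^*_{ijl}\in\{0,\dots,2^L-1\}$, $1\le l\le g$. Their $gL$ binary digits hold $t$ patterns. The table therefore has room for
\begin{equation}\label{eq:room}
R|\mathcal J|t\ \ge\ \frac{R\,(gm)\,L}{4n}
\end{equation}
patterns. Write the data set at the first $K$ addresses $(i,j,k)$, $1\le k\le t$, in lexicographic order, and fill the rest with zeros.

The inputs of the circuit are an address in binary and $g$ registers $Y_1,\dots,Y_g$ of $L$ bits each. Binary decoders compute the indicator wires $a_i$ of the row and $c_j$ of the column, as well as indicators of the slot $k$. The circuit accepts exactly the $K$ used addresses. It copies the $k$th block of $n$ digits of $(Y_1,\dots,Y_g)$ to the visible wires. All of this takes $O(R+m+gL)$ gates.

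Include the terms $\sum_{i,j}v_{ij}a_ic_j$ in $A$. Suppose that the remaining couplings give the accepted input $(i,j,k,Y)$ the limiting weight $e^{v_{ij}}W_{ij}(Y)$, where
\begin{equation}\label{eq:read}
W_{ij}(Y^*_{ij})\ge(1-\varepsilon/2)\sum_YW_{ij}(Y),\qquad Y^*_{ij}=(Y^*_{ij1},\dots,Y^*_{ijg}).
\end{equation}
Choose $v_{ij}=-\log\sum_YW_{ij}(Y)$. The address is then uniform over the $K$ possibilities, and the visible wires show the addressed pattern with probability at least $1-\varepsilon/2$. By Lemma~\ref{lem:zeno}, a sufficiently large finite $U$ adds an error of at most $\varepsilon/2$, so the data set is stored.

It remains to achieve Eq.~\eqref{eq:read} within $N$ units, with $R=\Omega(N)$, $gm=\Omega(N)$, and $L=\Omega(\Lambda)$. Equation~\eqref{eq:room} then proves (i). Below, $c_1$ is a sufficiently small absolute constant and $R=\lfloor c_1N\rfloor$.

\subsubsection{Reading with quantum fluctuations}
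Suppose that $\gamma\ge N$, so that $\Lambda\le\min\{N,3\log_2\gamma\}$. Choose
\[
L=\bigl\lfloor\min\{c_1N,\tfrac14\log_2\gamma\}\bigr\rfloor,\qquad m=\lfloor c_1N/g\rfloor,\qquad|\mathcal J|=m .
\]
Then $L=\Omega(\Lambda)$. Since $g\le n\le N^{1-\delta}$, we also have $gm=\Theta(N)$ and $gL\le n+L\le2c_1N$ for large $N$.

Add $gm$ \emph{reader} qubits $\xi_{lj}$ on the left side, and add $\sum_{l,j}\xi_{lj}(1-c'_j)$ to $Q$. Only the $g$ readers of the selected column can then flip, and all other readers equal zero. The total number of units is $O(R+gm+gL)$, which fits on both sides for small $c_1$.

Put $s=\gamma2^{-L-1}$ and add to $A$ the quadratic function
\begin{equation}\label{eq:Aq}
\sum_{l,j}(2\xi_{lj}-c_j)\Bigl(\sum_iw_{ijl}a_i+sY_l\Bigr)-\frac{s^2}{\gamma}\sum_lY_l^2 .
\end{equation}
The readers are coupled to the right copies of the wires. The projected Hamiltonian is block diagonal, with one block for each accepted input. In such a block, the $l$th active reader is a free spin with longitudinal field $w_{ijl}+sY_l$ and transverse field $\gamma$. Tracing out the readers gives
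\[
W_{ij}(Y)=\prod_{l=1}^g\exp f_{ijl}(sY_l),\qquad f_{ijl}(u)=F(w_{ijl}+u)-\frac{u^2}{\gamma},
\]
where $F(u)=\log\bigl(2\cosh\sqrt{\gamma^2+u^2}\bigr)$. With $\varrho=\sqrt{\gamma^2+u^2}$,
\[
F'(u)=\frac u\varrho\tanh\varrho,\qquad
F''(u)=\frac{\gamma^2}{\varrho^2}\frac{\tanh\varrho}\varrho+\frac{u^2}{\varrho^2}\frac1{\cosh^2\varrho}\le\frac{\tanh\varrho}\varrho\le\frac1\gamma .
\]
The first inequality uses $\sinh\varrho\cosh\varrho\ge\varrho$. The continuous function $F'$ takes every value in $[0,1)$. We may therefore choose each coupling $w_{ijl}$ so that
\begin{equation}\label{eq:tune}
F'(w_{ijl}+sY^*_{ijl})=2^{-L}Y^*_{ijl}=2sY^*_{ijl}/\gamma .
\end{equation}
Then $f_{ijl}'(sY^*_{ijl})=0$, and $f_{ijl}''\le-1/\gamma$ everywhere. Consequently,
\[
f_{ijl}(sY)\le f_{ijl}(sY^*_{ijl})-\kappa(Y-Y^*_{ijl})^2,\qquad
\kappa=\frac{s^2}{2\gamma}=\frac{\gamma}{8\cdot4^L}\ge\frac{\sqrt N}8 .
\]
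The probability that some register is wrong is at most $2g\sum_{k\ge1}e^{-\kappa k^2}\le4Ne^{-\sqrt N/8}$. For large $N$, this proves Eq.~\eqref{eq:read}.

Equation~\eqref{eq:tune} says that the register holds the binary digits of the reader's magnetization. A classical spin changes its magnetization over a range of fields of order $k_BT$. The transverse field widens this range by the factor $\gamma$, so that order $\sqrt\gamma$ values can be resolved against thermal noise.

\subsubsection{Reading with classical units}
Suppose that $\gamma<N$, so that $\Lambda\le3\log_2N$. We use frozen units only, and the construction includes $\gamma=0$. To read order $\log N$ bits per coupling, we adapt a triangular family of Boolean functions from the coin-weighing problem~\cite{lind,bshouty}.

Let $m=2^r$ with $r\ge4$, and let $L=\lfloor r/2\rfloor-1$. The columns are the subsets $\alpha\subseteq\{1,\dots,r\}$ with $|\alpha|\ge L+1$. There are at least $m/2$ of them. For $\omega\in\{0,1\}^r$, put $\chi_\alpha(\omega)=(-1)^{\sum_{k\in\alpha}\omega_k}$. Let $[\omega]_\alpha$ be the integer whose binary digits are the entries of $\omega$ at the first $L$ positions of $\alpha$. For $0\le Y<2^L$, define
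\[
\phi_{\alpha,Y}(\omega)=\begin{cases}1&\text{if }\chi_\alpha(\omega)=1\text{ and }[\omega]_\alpha<Y,\\0&\text{otherwise.}\end{cases}
\]
The set $\alpha$ contains at least one further position, so $\phi_{\alpha,Y}$ equals one on exactly $2^{r-L-1}Y$ strings. It depends only on the coordinates in $\alpha$. Hence
\begin{equation}\label{eq:tri}
2^{L+1-r}\sum_\omega\phi_{\alpha,Y}(\omega)\chi_{\alpha'}(\omega)=
\begin{cases}
Y&\text{if }\alpha'=\alpha,\\
0&\text{if }\alpha'\not\subseteq\alpha,
\end{cases}
\end{equation}
and the left side is always at most $2^L$ in absolute value.

All $m$ values of $\phi_{\alpha,Y}$ can be computed from $(\alpha,Y)$ with $O(m)$ gates. First, a circuit of size polynomial in $r$ marks the first $L$ positions of $\alpha$ and moves the digits of $Y$ to them. Each value $\phi_{\alpha,Y}(\omega)$ is then found by scanning $\omega$ from left to right, keeping only the parity and the current result of the comparison. Strings with a common prefix share this computation. There are fewer than $2m$ prefixes, and each needs $O(1)$ gates.

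For each register $l$, add the wires $b_{l\omega}=\phi_{\alpha,Y_l}(\omega)$, where $\alpha$ is the selected column. For $q=1,\dots,r$, also add a register $Y_l^{(q)}$ that equals $Y_l$ if $|\alpha|=q$ and zero otherwise. The whole circuit has $O(R+gm)$ wires. For a parameter $\nu\ge1$, add to $A$ the quadratic function
\[
\sum_{i,l,\omega}w_{il\omega}\,a_ib_{l\omega}-\sum_{l,q}\nu^q\bigl(Y_l^{(q)}\bigr)^2,\qquad
w_{il\omega}=2^{L+2-r}\sum_{\alpha'\in\mathcal J}\nu^{|\alpha'|}Y^*_{i\alpha'l}\,\chi_{\alpha'}(\omega).
\]
By Eq.~\eqref{eq:tri}, the contribution of register $l$ in cell $(i,\alpha)$ is
\[
\nu^{|\alpha|}\bigl[(Y^*_{i\alpha l})^2-(Y_l-Y^*_{i\alpha l})^2\bigr]+\mathcal E,\qquad|\mathcal E|\le2^{r+2L+1}\nu^{|\alpha|-1},
\]
where $\mathcal E$ comes from the proper subsets of $\alpha$. The correct value of $Y_l$ therefore gives a contribution larger than that of any other value by at least $\nu^{|\alpha|-1}(\nu-2^{r+2L+2})$. Equation~\eqref{eq:read} holds for sufficiently large $\nu$.

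Finally, regard $g=\lceil n/L\rceil$ as a function of $r$, and take the largest $r$ with $g2^r\le c_1N$. The circuit then fits. Since $g\le N^{1-\delta}$, we have $r\ge\delta\log_2N-O(1)$, and hence $L=\Omega(\Lambda)$. Since $g$ is nonincreasing in $r$, maximality gives $gm>c_1N/2$. This completes the proof of Theorem~\ref{th:main}.\qed

\section{Conclusion and Future work}
This work started from the observation of Urushibata, Ohzeki, and Tanaka~\cite{uot} that an AAN gains nothing from equilibrium quantum sampling. For storage capacity, that observation reflects a general law with a precise limit. When $\beta\Gamma$ is polynomial in $N$, the quantum memory has the classical capacity $\Theta(N^2\log N)$ bits, and a classical BM of polynomial size reproduces its output for all couplings. When $\beta\Gamma$ is superpolynomial, the capacity grows as $N^2\log(\beta\Gamma)$ until it saturates at $\Theta(N^3)$. A quantum advantage thus does not require nonequilibrium behavior, although QMC with polynomially many Trotter layers cannot exhibit this advantage.

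The results are asymptotic and concern what a memory can represent. Our constructions use very large and finely tuned couplings. We do not claim that gradient training finds these couplings, that the memory equilibrates quickly, or that present annealers can reach the regime of the separation.

Two directions remain open. The first is to find matching lower bounds for sparse graphs such as Chimera, and for small fields when $n$ is proportional to $N$. The second is to determine how much of the capacity can be reached by the training rule actually used in an AAN.

\end{document}
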